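\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hist}{hist}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\diam}{diam}

\title{Oblivious Dimension Reduction:\\ Which Problems Admit It?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Johnson--Lindenstrauss lemma maps $n$ points to dimension $O(\log n)$. A long line of work asks which optimization problems can go lower, and answers one problem at a time. We give a general answer: a problem admits dimension $o(\log n)$ if and only if its value can be read off a random sample of $n^{o(1)}$ points.

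Our first result covers every problem on unit vectors whose value is a symmetric Lipschitz function of the pairwise distances, with a fixed additive error. The best target dimension of \emph{any} oblivious map between spheres, linear or not, is $\Theta(\log s)$, where $s$ is the sample size that the problem needs. It is also $\Theta(\log\frac1\beta)$, where $\beta$ is the fraction of the distances that can be corrupted without affecting the value. The normalized Gaussian map attains this bound, so it is optimal for all these problems at once. On inputs of doubling dimension $\lambda$, the answer becomes $\Theta(\min\{\lambda,\log s\})$.

Our second result is the analogous equivalence for $(1\pm\eps)$-approximation of clustering-type objectives on arbitrary Euclidean inputs. It implies that if some map of bounded stretch preserves the cost of each fixed partition, then a Gaussian map of comparable dimension preserves the costs of all partitions simultaneously.
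\end{abstract}

\section{Introduction}

The Johnson--Lindenstrauss (JL) lemma~\cite{JL84} says that a random linear map into dimension $t=O(\eps^{-2}\log n)$ keeps all distances in an $n$-point set within a factor $1\pm\eps$. The map is \emph{oblivious}: it is drawn without looking at the data, so it can be applied to a stream or to a distributed input. If all distances must be kept, the bound cannot be improved~\cite{LN17}. Yet many geometric algorithms are exponential in the dimension, and for them $\log n$ is still too much.

Some problems need far less. Dimension $O_\eps(1)$ is enough for Max-Cut~\cite{LSS09,CJK23}, and $O_\eps(\log k)$ is enough for $k$-median and $k$-means~\cite{MMR19}. Other problems, often very similar ones, need dimension $\Omega(\log n)$ unless the doubling dimension of the input is small. Examples are clustering with centers taken from the data~\cite{CW22,JKSSY26}, $k$-center~\cite{JKS24}, and facility location and minimum spanning tree~\cite{NSIZ21,HJKY25}. Each of these results has its own proof, and the lower bounds are proved for the Gaussian map. Jiang, Krauthgamer, Sapir, Silwal and Yue~\cite{JKSSY26} open their study of discrete centers with the question behind this whole area. In our words:

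\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering What property of a problem decides whether it survives\\ an oblivious reduction to $o(\log n)$ dimensions?}}
\end{center}

We show that the property is being estimable from a small random sample. That sampling helps to prove upper bounds is an idea of Charikar and Waingarten~\cite{CW22}. Our main contribution is the converse: sampling is the \emph{only} reason why oblivious dimension reduction can work, even if the map is nonlinear and tailored to the problem.

\subsection{Main results}

We begin with a setting that assumes almost nothing about the problem. An instance is a tuple $P$ of $n$ unit vectors. A \emph{problem} is a function $\Phi(P)$ that ignores the order of the points and changes by at most $\delta$ when every pairwise distance changes by at most $\delta$. Examples are the diameter and, after division by $n$, the costs of discrete $k$-median, spanning tree, tour and matching. A \emph{reduction} is any random map $\varphi$ from the unit sphere of $\R^d$ to the unit sphere of $\R^t$ such that, for every instance, $\Phi(\varphi(P))=\Phi(P)\pm\eps$ with probability $2/3$. It need not be linear or even continuous.

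\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:inf1}
For every problem, the following quantities are equal, up to factors that depend only on $\eps$ and up to rescaling $\eps$ by a constant.
\begin{enumerate}
\item The least target dimension of any reduction.
\item The least target dimension of the Gaussian reduction $x\mapsto Gx/\|Gx\|$.
\item $\log s$, where $s$ is the size of a uniform sample that preserves the value.
\item $\log\frac1\beta$, where $\beta$ is the fraction of pairwise distances that can be changed arbitrarily while preserving the value.
\end{enumerate}
\end{theorem}

Thus dimension $o(\log n)$ is possible exactly when $n^{o(1)}$ samples suffice, and constant dimension is possible exactly when a constant number of samples suffices. Item~4 is a deterministic test that is usually easy to apply. It explains the gap between continuous and discrete centers: adding one well-placed point changes a $2/n$ fraction of the distances, and can change the discrete optimum by a constant factor.

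\paragraph{Doubling inputs.}
The second theme in this area is to replace $\log n$ by the doubling dimension. In the same setting, sampling and doubling dimension are the only two possible sources of savings.

\begin{theorem}[Informal version of Theorem~\ref{thm:doubling}]\label{thm:inf2}
For every problem, the optimal target dimension on inputs of doubling dimension at most $\lambda$ is $\Theta_\eps(\min\{\lambda,\log s_\lambda\})$, where $s_\lambda$ is the sample size needed on those inputs.
\end{theorem}

\paragraph{A multiplicative guarantee.}
For clustering one wants relative error, on inputs that may span many scales. Now let $P$ be any tuple in $\R^d$, whose points may carry labels from $\{1,\dots,q\}$. We call an objective \emph{clustering-type} if moving the points changes it by at most the total movement, and distorting the distances by $1\pm\eps$ changes it by a factor $1\pm\eps$. Uniform sampling is replaced by sampling from each distance ring around $k$ centers.

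\begin{theorem}[Informal version of Theorem~\ref{thm:mult}]\label{thm:inf3}
Consider a clustering-type objective that is at least a constant times the optimal $k$-median cost, and let $s$ be the number of samples it needs per ring. Every oblivious map of bounded stretch that preserves it within $1\pm\eps$ has dimension $\Omega(\log s/\log\frac1\eps)$. A Gaussian map of dimension $O(\eps^{-2}\log(kqs/\eps))$ preserves it within $1\pm O(\eps)$, for all labelings simultaneously.
\end{theorem}

The same holds with the $(k,z)$-clustering cost in place of $k$-median, for every fixed $z\ge1$. The class includes the cost of a $k$-means or $k$-median partition, and the optimal values of Max-Cut and maximum matching.

\paragraph{Matching lower bounds.}
The theorems turn a pair of instances into a lower bound against all maps. Table~\ref{tab} lists examples. For entropic optimal transport with regularization $\eta$, they give the tight bound $\Theta(1/\eta)$. The authors of~\cite{JKSSY26} expected their Gaussian lower bounds to extend to all oblivious linear maps. We show that discrete $1$-median needs dimension $\Omega(\log n)$ under every oblivious map into $\R^t$, with no assumption on linearity, range or stretch.

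\subsection{Preserving values and preserving solutions}

A labeling can encode a solution, such as a partition into clusters. A \emph{for-each} guarantee preserves the cost of any one labeling with good probability. A \emph{for-all} guarantee preserves all labelings at once, and is what one needs in order to lift solutions. There are $q^n$ labelings, so a union bound is useless. Nevertheless, Theorem~\ref{thm:inf3} makes the two notions equivalent: a for-each guarantee in dimension $t$ yields a for-all guarantee in dimension
\[
O\big(\eps^{-2}(t\log\tfrac1\eps+\log(kq))\big).
\]
So the passage from one partition to all partitions, which is the main difficulty in~\cite{MMR19}, is automatic for the whole class. Theorem~\ref{thm:main} contains a similar statement for labelings with no tiny classes. That restriction is needed, since choosing a discrete center amounts to labeling a single point.

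\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Error & Optimal dimension & Reference\\
\hline
Any & additive & $\Theta(\log s)$ & Thm.~\ref{thm:main}\\
Any, on doubling inputs & additive & $\Theta(\min\{\lambda,\log s_\lambda\})$ & Thm.~\ref{thm:doubling}\\
Clustering-type & relative & $\Omega(\log s)$ and $O(\log(kqs))$ & Thm.~\ref{thm:mult}\\
\hline
MST, TSP, matching, EMD, diameter & additive & $\Theta(\log n)$ & Prop.~\ref{prop:logn}\\
Entropic transport & additive & $\Theta(1/\eta)$ & Prop.~\ref{prop:entropic}\\
Continuous $k$-median & relative & $\Theta(\log k)$ & \cite{MMR19}, Prop.~\ref{prop:kmed}\\
Discrete $1$-median & relative & $\Theta(\log n)$ & Thm.~\ref{thm:medoid}\\
\hline
\end{tabular}
\caption{Bounds for a fixed small $\eps$. The additive lower bounds hold for all maps between spheres. The relative lower bounds hold for all maps of bounded stretch, and the last one for all maps.}\label{tab}
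\end{table}

\paragraph{Scope.}
Relative error is characterized only for the objectives in Theorem~\ref{thm:inf3}. For clustering-type objectives that can be much smaller than the $k$-median cost, such as a shortest tour, we obtain only the necessary condition. In particular, we do not subsume the relative-error results for doubling inputs in~\cite{NSIZ21,HJKY25,GJK25,JKSSY26,DK26}. Some restriction is unavoidable, as Remark~\ref{rem:width} shows.

\subsection{Other related work}

Charikar and Waingarten~\cite{CW22} derive dimension reduction for several projective clustering problems from sensitivity sampling. Makarychev, Makarychev and Razenshteyn~\cite{MMR19} show that clustering costs tolerate a sparse graph of distorted pairs. Theorem~\ref{thm:inf1} says that, in the additive setting, each of these two methods succeeds whenever any method does.

Sampling from rings is due to Chen~\cite{Chen09}; see also~\cite{BCJ22}. Frahling and Sohler~\cite{FS05} used a movement condition like ours to build coresets. For some individual problems, lower bounds against nonlinear maps can also be extracted from streaming lower bounds, such as that of~\cite{CCJ23} for MST.

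Our results are similar in spirit to the characterization of testable graph properties~\cite{AFNS09}, the equivalence of deterministic and nondeterministic testing~\cite{LV13}, and the equivalence of sketching and embedding for norms~\cite{AKR18}. We use none of these.

\subsection{Technical overview}

\paragraph{From a reduction to a sample.}
The sphere of $\R^t$ has a net with $M=\eps^{-O(t)}$ points. Hence $\Phi(P)$ is determined by the histogram of $\varphi(P)$ on $M$ cells, and a small sample approximates this histogram. This is not enough, because $\Phi$ may depend on the exact counts. The diameter and the discrete median can both be changed by a single point.

We therefore apply the reduction a \emph{second time}, to the low-dimensional image itself. Suppose that $Y$ and $Y'$ are supported on the net and have close histograms. We place both at random in a very high dimension, and split part of the heaviest point into many slightly perturbed copies with random multiplicities. We call these copies \emph{decoys}. They barely change $\Phi$. By reverse hypercontractivity, whatever the map is, the decoys land in every cell that a typical point can land in, although they are all close to one point. Their random multiplicities then absorb the difference between the two histograms \emph{exactly}. The map cannot tell the two instances apart, so $\Phi(Y)\approx\Phi(Y')$.

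\paragraph{From a sample to the Gaussian map.}
A Gaussian map distorts an $e^{-\Omega(\eps^2t)}$ fraction of the pairs, and a small sample misses them. The sample appears only in the analysis. It can thus be drawn after the map and the labeling are fixed, which is why no union bound over labelings is needed.

For relative error there are unboundedly many rings, and some of their samples will be distorted. We move those sample points to their centers and bound the expected cost of doing so. Averaging over scales in place of a union bound is also how~\cite{GJK25,JKSSY26} avoid a $\log\log n$ term.

\section{Preliminaries}

An \emph{instance} is a tuple $P=(p_1,\dots,p_n)$ in a Euclidean space of any finite dimension, with a coloring of $[n]$ into classes $I_1,\dots,I_q$ of sizes $n_1,\dots,n_q$. We fix $n$ and $q$, ignore empty classes, and usually suppress the coloring. Instances that are compared always have the same coloring. A function of instances is \emph{symmetric} if permuting the points together with their colors does not change it. Put
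\[
\delta(P,P')=\max_{i,j}\big|\,\|p_i-p_j\|-\|p_i'-p_j'\|\,\big|.
\]
For a tuple $Y$ with values in a finite set, $\hist_B(Y)$ is the vector that counts how often each value occurs at the indices in $B$. We write $\hist_a$ for $\hist_{I_a}$. All maps are assumed measurable.

\subsection{Resampling}

Suppose that $[n]$ is partitioned into monochromatic sets, called \emph{strata}. The \emph{$s$-resampling} is the following random map $\sigma:[n]\to[n]$. On a stratum $B$ with $|B|\le s$, it is the identity. A larger stratum $B$ is split into $s$ fixed blocks of size at most $2|B|/s$, and each block is sent to one uniformly random index of $B$, independently of all other blocks.

We write $P^\sigma=(p_{\sigma(i)})_{i\in[n]}$ and $m_i=|\sigma^{-1}(i)|$. Thus $P^\sigma$ is a weighted sample with at most $s$ points per stratum. Resampling commutes with every map applied pointwise.

\begin{lemma}\label{lem:sample}
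Let $i\in B$ and $j\in B'$ be distinct indices, where $B,B'$ are strata, possibly equal. Then
\[
\E m_i=1,\qquad \E\big[m_i\mathbf 1_{m_j>0}\big]\le\frac{s}{|B'|},\qquad \Pr[m_i>0,\ m_j>0]\le\frac{s^2}{|B||B'|}.
\]
If $Y$ takes at most $M$ values, then $\E\|\hist_B(Y^\sigma)-\hist_B(Y)\|_1\le|B|\sqrt{2M/s}$.
\end{lemma}

\begin{proof}
The index $j$ is selected with probability at most $s/|B'|$. This remains true given that a particular block selects $i$, which proves the first three claims. The last claim is trivial if $|B|\le s$. Otherwise, consider a value with frequency $f$ in $B$. Its resampled count is unbiased and has variance at most $2f|B|^2/s$. Sum the standard deviations and use $\sum\sqrt f\le\sqrt M$.
\end{proof}

\subsection{Gaussian tools}

A \emph{Gaussian JL map} is a $t\times d$ matrix $G$ with independent $N(0,1/t)$ entries. For $\eps\in(0,1)$ and every $x$, the standard chi-squared bound gives
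\begin{equation}\label{eq:jl}
\Pr\big[\|Gx\|\notin(1\pm\eps)\|x\|\big]\le2e^{-\eps^2t/8}.
\end{equation}
Also $\E\|Gx\|^{2z}=O_z(\|x\|^{2z})$, uniformly in $t$. The \emph{normalized} Gaussian map is $T(x)=Gx/\|Gx\|$.

\begin{lemma}[Reverse hypercontractivity~\cite{Bor82}; see also~\cite{MOR06}]\label{lem:rhc}
Let $u,\xi$ be independent with the standard Gaussian law $\gamma$ on $\R^D$, and let $0\le\rho<1$. For all measurable $U,A\subseteq\R^D$,
\[
\Pr\big[u\in U,\ \rho u+\sqrt{1-\rho^2}\,\xi\in A\big]\ge\big(\gamma(U)\gamma(A)\big)^{1/(1-\rho)}.
\]
\end{lemma}

The \emph{doubling dimension} $\ddim(P)$ is the least $\lambda$ such that the part of $P$ in any ball can be covered by $2^\lambda$ balls of half the radius. We allow arbitrary centers. This changes $\ddim$ by at most a constant factor, and makes it monotone under taking subsets. A set of $m$ points has $\ddim\le\log_2m$, and a subset of $\R^t$ has $\ddim=O(t)$.

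\begin{lemma}[{\cite[Lemma 4.2]{IN07}}]\label{lem:in}
There are constants $A_1,A_2>0$ such that, if $P$ lies in the unit ball and $t>A_1\ddim(P)+1$, then $\Pr[\exists x\in P:\|Gx\|>10]\le e^{-A_2t}$.
\end{lemma}

\section{The characterization}\label{sec:main}

In this section and the next, all instances consist of unit vectors, and the strata are the color classes.

\begin{definition}
A \emph{problem} is a symmetric real function $\Phi$ with $|\Phi(P)-\Phi(P')|\le\delta(P,P')$.
\begin{itemize}
\item $\Phi$ has a \emph{$t$-dimensional reduction with error $\eps$} if for every $d$ there is a random map $\varphi:\Sph^{d-1}\to\Sph^{t-1}$ such that $\Pr[|\Phi(\varphi(P))-\Phi(P)|\le\eps]\ge2/3$ for every instance $P$ in $\Sph^{d-1}$.
\item $\Phi$ is \emph{$s$-samplable with error $\eps$} if $\Pr[|\Phi(P^\sigma)-\Phi(P)|\le\eps]\ge2/3$ for every instance $P$, where $\sigma$ is the $s$-resampling.
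\item $\Phi$ is \emph{$\beta$-robust with error $\eps$} if $|\Phi(P)-\Phi(P')|\le\eps$ whenever, for all colors $a,a'$, at most a $\beta$ fraction of the pairs in $I_a\times I_{a'}$ are corrupted. A pair is \emph{corrupted} if its distances in $P$ and $P'$ differ by more than $\eps/3$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Phi$ be a problem and $\eps\in(0,\frac12)$.
\begin{enumerate}
\item If $\Phi$ has a $t$-dimensional reduction with error $\eps$, then it is $s$-samplable with error $20\eps$ for all $s\ge s_0$, where $\log s_0=O(\eps^{-2}t\log\frac1\eps+\log q)$.
\item If $\Phi$ is $s$-samplable with error $\eps$, then it is $\frac1{4q^2s^2}$-robust with error $3\eps$.
\item If $\Phi$ is $\beta$-robust with error $\eps$, then the normalized Gaussian map is a reduction with error $\eps$ for suitable $t=O(\eps^{-2}\log\frac{2q}\beta)$. Moreover, let $\mu\in(0,1]$. For suitable $t=O(\eps^{-2}\log\frac2{\beta\mu})$ and every $P$, with probability $2/3$ the error is at most $\eps$ for all colorings whose nonempty classes have size at least $\mu n$.
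\end{enumerate}
\end{theorem}

The main step is the next lemma, which we prove in Section~\ref{sec:hiding}. Note that $X$ and $X'$ are chosen before $h$.

\begin{lemma}[Hiding lemma]\label{lem:hide}
For $\eps\in(0,\frac12)$ and an integer $M\ge2$, put
\[
L=\big\lceil(100M^2)^{2/\eps^2}\ln(100qM)\big\rceil,\qquad \beta_0=\frac1{100qML}.
\]
Let $Y,Y'$ take values in a common set $N$ of at most $M$ unit vectors, and suppose that
\begin{equation}\label{eq:close}
\|\hist_a(Y)-\hist_a(Y')\|_1\le\beta_0n_a\qquad\text{for every color }a.
\end{equation}
Then there are $D$ and random instances $X,X'$ in $\Sph^{D-1}$, each with at most $M+qL$ distinct points, with the following properties.
\begin{enumerate}
\item[(i)] Each of $\delta(X,Y)\le4\eps$ and $\delta(X',Y')\le4\eps$ holds with probability at least $0.99$.
\item[(ii)] For every $h:\Sph^{D-1}\to[M]$, the laws of $(\hist_a(h(X)))_{a}$ and $(\hist_a(h(X')))_{a}$ are at total variation distance at most $0.05$.
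\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} Let $N\subset\Sph^{t-1}$ be a set of at most $M=\lceil(3/\eps)^t\rceil$ points that is within distance $\eps$ of every point of the sphere. In each source dimension, let $h$ be the reduction followed by rounding to $N$. Rounding changes distances by at most $2\eps$, so every instance $X$ satisfies
\begin{equation}\label{eq:h}
\Pr_h\big[|\Phi(h(X))-\Phi(X)|\le3\eps\big]\ge2/3.
\end{equation}

We first claim that any $Y,Y'$ with values in $N$ that satisfy~\eqref{eq:close} have
\begin{equation}\label{eq:claim}
|\Phi(Y)-\Phi(Y')|\le14\eps.
\end{equation}
Take $X,X'$ from Lemma~\ref{lem:hide}, and draw $h$ for dimension $D$ independently of them. By (i) and~\eqref{eq:h}, $\Phi(h(X))$ is within $7\eps$ of $\Phi(Y)$ with probability at least $0.65$. Likewise, $\Phi(h(X'))$ is within $7\eps$ of $\Phi(Y')$ with probability at least $0.65$. If~\eqref{eq:claim} failed, the laws of $\Phi(h(X))$ and $\Phi(h(X'))$ would be at total variation distance at least $0.3$. But by symmetry these values are functions of the histograms. So (ii), averaged over $h$, bounds the distance by $0.05$. This proves the claim.

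Now fix an instance $P$, and let $s\ge s_0:=2\cdot10^4q^2M/\beta_0^2$, which has the stated size. Let $\mathcal E$ be the event that $h(P)$ and $h(P^\sigma)$ satisfy~\eqref{eq:close}. For each fixed $h$, Lemma~\ref{lem:sample} and Markov's inequality give
\[
\Pr_\sigma[\neg\mathcal E]\le q\sqrt{2M/s}\,/\beta_0\le0.01.
\]
Hence, with probability at least $0.9$ over $\sigma$, we have $\Pr_h[\neg\mathcal E]\le0.1$. Fix such a $\sigma$. Since $\frac13+\frac13+0.1<1$, some $h$ satisfies $\mathcal E$ and also the event in~\eqref{eq:h} for both $P$ and $P^\sigma$. By~\eqref{eq:claim},
\[
|\Phi(P)-\Phi(P^\sigma)|\le3\eps+14\eps+3\eps.
\]

\emph{Part 2.} Let $\beta=1/(4q^2s^2)$. Suppose that in each $I_a\times I_{a'}$, at most a $\beta$ fraction of the distances in $P$ and $P'$ differ by more than $\eps$. By Lemma~\ref{lem:sample}, the expected number of such pairs with both indices selected by $\sigma$ is at most $q^2s^2\beta=1/4$. Since $\frac14+\frac13+\frac13<1$, some $\sigma$ selects no such pair and has error at most $\eps$ for both $P$ and $P'$. Then $\delta(P^\sigma,P'^\sigma)\le\eps$, and so $|\Phi(P)-\Phi(P')|\le3\eps$.

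\emph{Part 3.} Let $x,y$ be unit vectors, and suppose that $G$ preserves the norms of $x$, $y$ and $x-y$ within $1\pm\eps/20$. Then $\|Tx-Ty\|$ differs from $\|x-y\|$ by at most $\eps/5$. By~\eqref{eq:jl}, each pair is therefore corrupted in $T(P)$ with probability at most $6e^{-\eps^2t/3200}$. The first statement follows by applying Markov's inequality to each of the $q^2$ sets $I_a\times I_{a'}$.

For the second statement, with probability $2/3$ at most $\beta\mu^2n^2$ pairs are corrupted in total. This event does not involve the coloring. It implies the hypothesis of robustness for every coloring whose nonempty classes have size at least $\mu n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hide}}\label{sec:hiding}

\paragraph{The instances.}
Let $N\subset\Sph^{d-1}$, and let $Z$ be a $D\times d$ matrix of independent standard Gaussians. Then $Zy$ has law $\gamma$ for each $y\in N$.

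For each color $a$, let $y_a$ be a most frequent point of that color in $Y$. It occurs at least $n_a/M$ times in color $a$ of $Y$. By~\eqref{eq:close}, it occurs at least $n_a/(2M)$ times in color $a$ of $Y'$. Set $\rho=1-\eps^2$ and define the decoys
\[
x_{a,l}=\rho Zy_a+\sqrt{1-\rho^2}\,\xi_{a,l},\qquad l\in[L],
\]
where the $\xi_{a,l}$ are independent with law $\gamma$. Independently, draw multiplicities $v_{a,l}$ uniformly from $\{0,\dots,V_a\}$, where $V_a=\lfloor n_a/(2ML)\rfloor$. Their sum over $l$ is at most $n_a/(2M)$.

We obtain $X$ from $Y$ as follows. For all $a$ and $l$, replace $v_{a,l}$ copies of $y_a$ of color $a$ by $x_{a,l}$. Replace every remaining point $y$ by $Zy$. Finally, normalize all vectors. We obtain $X'$ from $Y'$ in the same way.

Let $D\to\infty$. By the law of large numbers, the distance between the normalizations of $Zy$ and $Zy'$ tends to $\|y-y'\|$. The distance between the normalizations of $x_{a,l}$ and $Zy_a$ tends to $\sqrt{2-2\rho}=\sqrt2\,\eps$. There are finitely many vectors, so (i) holds when $D$ is large.

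\paragraph{The decoys hit every relevant symbol.}
Fix $h$, and extend it to $\R^D\setminus\{0\}$ by normalizing its argument. Let $A_b=h^{-1}(b)$, $\tau=1/(100M^2)$ and $\theta=\tau^{2/\eps^2}$. Call a symbol $b$ \emph{common} if $\gamma(A_b)\ge\tau$. For a common $b$, let
\[
U_b=\Big\{u:\ \Pr_\xi\big[\rho u+\sqrt{1-\rho^2}\,\xi\in A_b\big]<\theta\Big\}.
\]
Then $\gamma(U_b)<\tau$. Indeed, otherwise Lemma~\ref{lem:rhc} would give
\[
\theta\le\big(\gamma(U_b)\gamma(A_b)\big)^{1/\eps^2}\le\Pr\big[u\in U_b,\ \rho u+\sqrt{1-\rho^2}\,\xi\in A_b\big]<\theta.
\]
Consider the following three events.
\begin{enumerate}
\item[(a)] The symbol $h(Zy)$ is common for every $y\in N$.
\item[(b)] $Zy\notin U_b$ for every $y\in N$ and every common $b$.
\item[(c)] For every color $a$ and every common $b$, some decoy $x_{a,l}$ has symbol $b$.
\end{enumerate}
Each of (a) and (b) fails with probability at most $M^2\tau=0.01$. Given a $Z$ that satisfies (b), the decoys are independent, and each has any given common symbol with probability at least $\theta$. So (c) then fails with probability at most $qMe^{-\theta L}\le0.01$.

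\paragraph{The multiplicities absorb the difference.}
Condition on $Z$ and on decoys that satisfy (a) and (c), and fix a color $a$. Let $F=\hist_a(h(ZY))$ and $F'=\hist_a(h(ZY'))$. Write $v=(v_{a,l})_l$, and let $\mathbf e_b$ be the unit vector of symbol $b$. The color-$a$ histograms of $h(X)$ and $h(X')$ are
\[
F+\Lambda v\quad\text{and}\quad F'+\Lambda v,\qquad\text{where}\quad \Lambda v=\sum_{l}v_{a,l}\big(\mathbf e_{h(x_{a,l})}-\mathbf e_{h(Zy_a)}\big).
\]
The integer vector $\Delta=F-F'$ has zero sum and satisfies $\|\Delta\|_1\le\beta_0n_a$. By (a), it is supported on common symbols.

Using (c), choose for each common $b$ an index $l(b)$ with $h(x_{a,l(b)})=b$. Define $w\in\mathbb Z^L$ by $w_{l(b)}=\Delta_b$, with all other coordinates zero. Since $\Delta$ has zero sum, $\Lambda w=\Delta$. Hence
\[
F+\Lambda v=F'+\Lambda(v+w).
\]
As $v$ is uniform on a box, the total variation distance between $v+w$ and $v$ is at most
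\[
\frac{\|w\|_1}{V_a+1}\le2ML\beta_0=\frac{0.02}q.
\]
The multiplicities of different colors are independent. Summing over the colors, and adding $0.03$ for the failure of (a)--(c), proves (ii). \qed

\section{Doubling inputs}

In this section $q=1$. For $\lambda\ge1$, let $t_\lambda(\eps)$ be the least dimension of a reduction with error $\eps$ when only instances with $\ddim\le\lambda$ are considered. Define the least sample size $s_\lambda(\eps)$ in the same way.

\begin{theorem}\label{thm:doubling}
For every problem and every $\eps\in(0,\frac16)$,
\[
t_\lambda(\eps)=\Omega_\eps\big(\min\{\lambda,\log s_\lambda(20\eps)\}\big).
\]
Conversely, for suitable $t=O_\eps(\min\{\lambda,\log(2s_\lambda(\eps))\})$, the normalized Gaussian map has error $3\eps$ on all instances with $\ddim\le\lambda$.
\end{theorem}

\begin{proof}
Let $t=t_\lambda(\eps)$. The proof of part~1 of Theorem~\ref{thm:main} applies the reduction only to $P$, $P^\sigma$, $X$ and $X'$. The points of $P^\sigma$ are points of $P$, and $X,X'$ have at most $M+L=2^{O_\eps(t)}$ distinct points. If $\log_2(M+L)>\lambda$, then $t=\Omega_\eps(\lambda)$. Otherwise the proof applies unchanged, and gives $\log s_\lambda(20\eps)=O_\eps(t)$.

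For the converse, let $s=s_\lambda(\eps)$, and let $t=O(\eps^{-2}\log(2s))$ be the dimension given by parts~2 and~3. Their proofs use samplability only for $P$ and $T(P)$. So they apply if all subsets of $\R^t$ have $\ddim\le\lambda$. If that is not the case, then $\lambda=O_\eps(\log(2s))$.

It remains to show that $t=O_\eps(\lambda)$ is always enough. This is the argument of~\cite{IN07}. Let $\eps'=\eps/100$, and take an $\eps'$-net of $P$, which has $\eps^{-O(\lambda)}$ points. Let $t=O(\eps^{-2}\lambda\log\frac1\eps)$ be large enough. By~\eqref{eq:jl}, Lemma~\ref{lem:in} and a union bound, two things hold with probability $2/3$. First, $G$ preserves the norms and distances of the net points within $1\pm\eps'$. Second, it maps every point of $P$ to within $10\eps'$ of the image of its net point. Then $\|Tp-Gp\|\le11\eps'$ for all $p\in P$, and $\delta(T(P),P)\le\eps$.
\end{proof}

\section{The multiplicative guarantee}

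Instances now lie anywhere in Euclidean space. We fix $k\ge1$ and a constant $z\ge1$, on which the $O(\cdot)$ notation may depend. For two instances in the same space, let
\[
\|P-P'\|_z=\Big(\sum_i\|p_i-p_i'\|^z\Big)^{1/z}.
\]
Let $K(P)$ be the minimum of $\|P-P'\|_z$ over all $P'$ with at most $k$ distinct points. Thus $K(P)^z$ is the optimal continuous $(k,z)$-clustering cost.

\begin{definition}
A symmetric function $\Phi\ge0$ is \emph{clustering-type} if it satisfies the following two conditions.
\begin{enumerate}
\item[(M)] $|\Phi(P)-\Phi(P')|\le\|P-P'\|_z$.
\item[(D)] For all $\eps\in[0,1)$, if every distance in $P'$ is within a factor $1\pm\eps$ of the corresponding distance in $P$, then $\Phi(P')\in(1\pm\eps)\Phi(P)$.
\end{enumerate}
\end{definition}

For example, let $\Phi^z$ be the continuous $(k,z)$-clustering cost of the partition given by the coloring, with $q=k$. Then (M) is Minkowski's inequality, (D) follows from Kirszbraun's theorem, and $\Phi\ge K$. We allow an error of $\eps(\Phi+K)$, which is a relative error whenever $\Phi=\Omega(K)$.

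A random map $\varphi:\R^d\to\R^t$ has \emph{stretch} $\Gamma\ge1$ if $\E\|\varphi(x)-\varphi(y)\|^{2z}\le\Gamma^{2z}\|x-y\|^{2z}$ for all $x,y$. Gaussian JL maps have stretch $O(1)$.

A \emph{stratification} of $P$ is a partition into strata, together with a center $c_B$ for each stratum $B$, such that there are at most $k$ distinct centers. Its \emph{spread} $R$ is given by
\[
R^z=\sum_B|B|\,r_B^z,\qquad\text{where}\quad r_B^{2z}=\frac1{|B|}\sum_{i\in B}\|p_i-c_B\|^{2z}.
\]
By Jensen's inequality, $R\ge K(P)$. Distance rings around optimal centers give $R=O(K(P))$, and $O(kq\log n)$ strata are enough for this if the innermost rings are merged. We say that $\Phi$ is \emph{$s$-samplable by strata with error $\eps$} if, for every instance and every stratification,
\[
\Pr\big[|\Phi(P^\sigma)-\Phi(P)|\le\eps(\Phi(P)+R)\big]\ge2/3.
\]

\begin{theorem}\label{thm:mult}
Let $\Phi$ be clustering-type and $\eps\in(0,\frac1{10}]$.
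\begin{enumerate}
\item Suppose that for every $d$ there is a random map $\varphi:\R^d\to\R^t$ of stretch $\Gamma$ such that every colored instance satisfies
\[
\Pr\big[|\Phi(\varphi(P))-\Phi(P)|\le\eps(\Phi(P)+K(P))\big]\ge2/3.
\]
Then $\Phi$ is $s$-samplable by strata with error $14\eps$ for all $s\ge s_0$, where $s_0=(\Gamma/\eps)^{O(t)}$.
\item Suppose that $\Phi$ is $s$-samplable by strata with error $\eps$, and let $G$ be a Gaussian JL map with suitable $t=O(\eps^{-2}\log(kqs/\eps))$. For every $P$, with probability at least $2/3$, all colorings $\chi$ satisfy
\[
|\Phi(G(P),\chi)-\Phi(P,\chi)|\le O(\eps)\big(\Phi(P,\chi)+K(P)\big).
\]
\end{enumerate}
\end{theorem}

Part~1 uses a standard estimate for empirical measures, in the spirit of~\cite{Dud69}.

\begin{lemma}\label{lem:emp}
Let $(x_i)_{i\in B}$ be points of $\R^t$ with $\frac1{|B|}\sum_i\|x_i-c\|^{2z}=r^{2z}$. Let $\eta\in(0,\frac12)$ and $s\ge4(3/\eta^2)^t\eta^{-4z}$. Then
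\[
\E\min_\pi\sum_{i\in B}\|x_i-x_{\sigma(\pi(i))}\|^z\le3(2\eta)^z|B|\,r^z,
\]
where $\pi$ ranges over the permutations of $B$.
\end{lemma}

\begin{proof}
Assume $r>0$. Partition the ball of radius $r/\eta$ around $c$ into at most $(3/\eta^2)^t$ cells of diameter at most $2\eta r$. Within each cell, match as many original points to resampled points as possible. This costs at most $(2\eta r)^z|B|$.

Match the remaining points arbitrarily. This costs at most $2^{z-1}\sum\|x-c\|^z$, where the sum is over the remaining points of both tuples. By Lemma~\ref{lem:sample}, with the outside of the ball as one more value, at most $\eta^{2z}|B|$ of them lie in the ball in expectation. These contribute at most $\eta^z|B|r^z$ to the sum. The original points outside the ball contribute at most $|B|r^{2z}/(r/\eta)^z=\eta^z|B|r^z$. The resampled points outside the ball contribute the same amount in expectation. Adding the terms proves the lemma.
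\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}, part 1]
Fix $P$ and a stratification, and let $\eta=\eps/(6000\Gamma)$. Let $J$ be the least value of $\|\cdot\|_z$ between $\varphi(P)$ and a reordering of $\varphi(P^\sigma)$ within the strata. By symmetry and (M),
\[
|\Phi(\varphi(P))-\Phi(\varphi(P^\sigma))|\le J.
\]
Apply Lemma~\ref{lem:emp} to the image of each stratum $B$, with center $\varphi(c_B)$ and corresponding radius $r_B'$. Since $\E r_B'^z\le(\E r_B'^{2z})^{1/2}\le\Gamma^zr_B^z$, we get
\[
\E J^z\le3(2\eta\Gamma)^zR^z\le10^{-3}(\eps R)^z.
\]
So with probability at least $0.99$ over $\sigma$, we have $\Pr_\varphi[J>\eps R]\le0.1$. Moreover, using the centers $c_B$ and $\E m_i=1$ shows that $\E K(P^\sigma)^z\le R^z$. So $K(P^\sigma)\le10R$ with probability at least $0.9$.

Fix a $\sigma$ with both properties. Some $\varphi$ has $J\le\eps R$ and meets its guarantee on both $P$ and $P^\sigma$. Hence $\Delta=|\Phi(P)-\Phi(P^\sigma)|$ satisfies
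\[
\Delta\le\eps(\Phi(P)+R)+\eps R+\eps(\Phi(P)+\Delta+10R).
\]
This gives $\Delta\le14\eps(\Phi(P)+R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}, part 2]
Let $C$ be an optimal set of at most $k$ centers, and write $K=K(P)$. Let $c(i)$ be a center nearest to $p_i$, and put $\rho_i=\|p_i-c(i)\|$. For $c\in C$ and $\ell\in\mathbb Z$, the \emph{ring} of $c$ at level $\ell$ is
\[
\{i:\ c(i)=c,\ 2^\ell\le\rho_i<2^{\ell+1}\}.
\]
For $i$ in this ring, set $w_i=2^{(\ell+1)z}$ and $u_i=\|G(p_i-c)\|/\rho_i$. Indices with $\rho_i=0$ belong to no ring and get $w_i=u_i=0$. Then $\rho_i^z\le w_i$, and $W:=\sum_iw_i\le2^zK^z$.

Two rings are \emph{near} if their levels differ by at most $\lceil\log_2\frac1\eps\rceil$. So each ring is near $O(k\log\frac1\eps)$ rings. A pair of points is \emph{distorted} if $G$ does not preserve its distance within $1\pm\eps$. Put $\eta=\eps^{2z}$.

\paragraph{The good event.}
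For an index $i$ in a ring $U$, define
\[
\zeta_i=\#\{c\in C:(p_i,c)\text{ is distorted}\}+\frac{sq}\eta\sum_{V\text{ near }U}\frac{\#\{j\in V:(p_i,p_j)\text{ is distorted}\}}{|V|},
\]
where $V$ ranges over nonempty rings. Set $\zeta_i=0$ for the other indices. By~\eqref{eq:jl}, a suitable $t=O(\eps^{-2}\log(kqs/\eps))$ makes $\E\zeta_i\le\eta/10$. It also ensures that, with probability $0.9$, no pair of centers is distorted. By Markov's inequality, with probability at least $2/3$,
\begin{equation}\label{eq:good}
\text{no pair of centers is distorted},\qquad\sum_iw_i\zeta_i\le\eta W,\qquad H:=\sum_iw_iu_i^{2z}=O(W).
\end{equation}
Fix such a $G$. Only now fix an arbitrary coloring.

\paragraph{The stratifications.}
The strata are the intersections of rings with color classes, and each gets the center of its ring. Indices with $\rho_i=0$ are grouped by center and color. For $P$, this stratification has spread at most $W^{1/z}\le2K$.

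For $G(P)$, use the same strata with centers $Gc$. In a stratum $B$ all weights equal one value $w$, so
\[
|B|\,r_B^z\le w|B|\Big(\frac1{|B|}\sum_{i\in B}u_i^{2z}\Big)^{1/2}\le\sum_{i\in B}w_i(1+u_i^{2z}).
\]
The spread is thus at most $(W+H)^{1/z}=O(K)$. Let $\sigma$ be the $s$-resampling for these strata.

\paragraph{Removing the distorted points.}
A stratum in a ring $U$ is \emph{light} if it has fewer than $\eta|U|/q$ indices, and \emph{heavy} otherwise. An index $i$ in a ring $U$ is \emph{spoiled} if at least one of the following holds.
\begin{itemize}
\item Its stratum is light.
\item The pair $(p_i,c)$ is distorted for some $c\in C$.
\item The pair $(p_i,p_j)$ is distorted for some $j$ with $m_j>0$ that lies in a heavy stratum of a ring near $U$.
\end{itemize}
Light strata contain at most an $\eta$ fraction of each ring. If $j\ne i$ lies in a heavy stratum of a ring $V$, then Lemma~\ref{lem:sample} gives $\E[m_i\mathbf 1_{m_j>0}]\le sq/(\eta|V|)$. Therefore
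\[
\E\sum_{i\text{ spoiled}}m_iw_i\le\eta W+\sum_iw_i\zeta_i\le2\eta W.
\]
Obtain $Q$ from $P^\sigma$ by moving every copy of each spoiled point $p_i$ to $c(i)$. Then $\E\|P^\sigma-Q\|_z^z\le2\eta W$. By Cauchy--Schwarz,
\[
\E\|G(P^\sigma)-G(Q)\|_z^z\le\E\sum_{i\text{ spoiled}}m_iw_iu_i^z\le\sqrt{2\eta W\cdot H}=O(\eps^zW).
\]
So with probability at least $0.9$, both movements are $O(\eps K)$. Since $0.1+\frac13+\frac13<1$, we can fix a $\sigma$ for which this holds and for which the sampling guarantee holds for both $P$ and $G(P)$.

\paragraph{All remaining distances are preserved.}
Each point of $Q$ is a center or a selected, unspoiled point. A pair that includes a center is not distorted. Neither is a pair from near rings.

Now let $p_i,p_j$ be points of $Q$ from rings that are not near, with $p_j$ at the lower level. Put $a=\|p_i-c(j)\|$. Then $\rho_j\le\eps\rho_i\le\eps a$, so $\|p_i-p_j\|\in(1\pm\eps)a$. Neither $(p_i,c(j))$ nor $(p_j,c(j))$ is distorted, so
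\[
\|Gp_i-Gp_j\|\in(1\pm\eps)a\pm(1+\eps)\eps a.
\]
Hence $G$ preserves all distances in $Q$ within $1\pm4\eps$. By (D), $\Phi(G(Q))\in(1\pm4\eps)\Phi(Q)$.

\paragraph{Conclusion.}
Consider the chain
\[
P,\quad P^\sigma,\quad Q,\quad G(Q),\quad G(P^\sigma),\quad G(P).
\]
The five steps change $\Phi$ by at most $\eps(\Phi(P)+2K)$, $O(\eps K)$, $4\eps\Phi(Q)$, $O(\eps K)$ and $\eps(\Phi(G(P))+O(K))$, respectively. It follows that $|\Phi(G(P))-\Phi(P)|=O(\eps)(\Phi(P)+K)$. The event~\eqref{eq:good} does not involve the coloring, so this holds for all colorings.
\end{proof}

\begin{remark}\label{rem:width}
Condition (M) cannot be dropped from part~1. Let $w(P)=\E\max_i\langle g,p_i\rangle$ be the Gaussian width. It satisfies (D) by the Sudakov--Fernique inequality, and it is at least $\diam(P)/\sqrt{2\pi}$. The mean of $w(G(P))$ is $(1-O(1/t))w(P)$. By Bessel's inequality, $w(G(P))$ is a $\diam(P)$-Lipschitz function of $G$ in the Frobenius norm, so its standard deviation is $O(w(P)/\sqrt t)$. Thus $t=O(\eps^{-2})$ preserves $w$ within $1\pm\eps$. However, $n$ orthonormal vectors have width about $\sqrt{2\ln n}$, while any $s$ of them have width at most $\sqrt{2\ln s}$.
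\end{remark}

\section{Lower bounds}

We take $\eps=10^{-3}$ and $z=1$ throughout. For simplicity, we assume that $n$ is divisible by the numbers of equal parts used below. The vectors $e_0,e_1,\dots$ are orthonormal.

\subsection{Additive error}

By parts~1 and~2 of Theorem~\ref{thm:main}, a $t$-dimensional reduction makes a problem with $q\le2$ colors $2^{-O(t)}$-robust with error $0.06$. So two instances whose values differ by at least $0.1$, and whose distances differ on at most a $\beta$ fraction of each $I_a\times I_{a'}$, force $t=\Omega(\log\frac1\beta)$.

For discrete $1$-median we use the following pair. Let $Y$ consist of $n/10$ copies of each point $\frac{\sqrt3}2e_0+\frac12e_a$, for $a\in[10]$. Let $Y'$ be $Y$ with one point moved to $e_0$. The optimal cost per point is $0.9/\sqrt2>0.63$ for $Y$, and at most $\sqrt{2-\sqrt3}<0.52$ for $Y'$.

\begin{proposition}\label{prop:logn}
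Every reduction has dimension $\Omega(\log n)$ for the diameter and for the costs per point of discrete $1$-median, minimum spanning tree, shortest tour, minimum perfect matching and earth mover's distance.
\end{proposition}

\begin{proof}
In each case $\beta\le2/n$. For discrete $1$-median, use $Y$ and $Y'$. For the diameter, move one of $n$ equal points to its antipode. For trees, tours and matchings, compare $(e_1,\dots,e_n)$ with $(e_1,e_1,e_2,e_2,\dots)$. For earth mover's distance, color $e_1,\dots,e_{n/2}$ red. Compare blue points at the same locations with blue points at $e_{n/2+1},\dots,e_n$.
\end{proof}

The \emph{entropic transport} cost between two color classes is the minimum of
\[
\sum_{i,j}\pi_{ij}\|p_i-p_j\|+\eta\,\mathrm{KL}(\pi\,\|\,\pi_0)
\]
over all couplings $\pi$ of their uniform measures, where $\pi_0$ is the product coupling.

\begin{proposition}\label{prop:entropic}
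For $1/\ln n\le\eta\le1$, the optimal target dimension for entropic transport is $\Theta(1/\eta)$.
\end{proposition}

\begin{proof}
We use the well-known form of the optimal coupling. Its density with respect to $\pi_0$ is $f_ig_j\kappa_{ij}$, where $\kappa_{ij}=e^{-\|p_i-p_j\|/\eta}\in[e^{-2/\eta},1]$ and $f,g>0$. Let $\bar f,\bar g$ be the averages of $f,g$. The marginal constraints give $f_i\le e^{2/\eta}/\bar g$ and $g_j\le e^{2/\eta}/\bar f$, and the total mass gives $\bar f\bar g\ge1$. So the density is at most $e^{4/\eta}$. Using the optimal coupling of each instance on the other shows that the problem is $(\eps e^{-4/\eta}/3)$-robust with error $\eps$. Part~3 of Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, let $m=\lfloor e^{1/(2\eta)}\rfloor$, and spread the red points evenly over $e_1,\dots,e_m$. If the blue points are at the same locations, the cost is at most $\eta\ln m\le\frac12$. If they are at $e_{m+1},\dots,e_{2m}$ instead, the cost is $\sqrt2$. Only a $1/m$ fraction of the red--blue distances differ.
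\end{proof}

\subsection{Relative error}

\begin{proposition}\label{prop:kmed}
Let $n\ge2k$. Suppose that for every $d$, a random map $\R^d\to\R^t$ of stretch $O(1)$ preserves the optimal continuous $k$-median cost within $1\pm\eps$ with probability $2/3$. Then $t=\Omega(\log k)$.
\end{proposition}

\begin{proof}
Here $\Phi=K$. Spread the points evenly over $e_1,\dots,e_{2k}$. A center is at distance less than $1/\sqrt2$ from at most one of these locations, so $0.35n\le K\le n$. Use a single stratum with center $0$, so that $R=n$. A sample of size $s\le k$ has cost $0$. Hence part~1 of Theorem~\ref{thm:mult} forces $2^{O(t)}>k$.
\end{proof}

Discrete $1$-median does not satisfy (M). The hiding lemma applies to it directly, and needs no assumption on the map.

\begin{theorem}\label{thm:medoid}
Suppose that for every $d$ there is a random map $\varphi:\R^d\to\R^t$ that, for every $n$-point input, preserves the optimal discrete $1$-median cost within $1\pm0.01$ with probability $0.9$. Then $t=\Omega(\log n)$.
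\end{theorem}

\begin{proof}
Costs below are per point. Let $\eta=10^{-4}$. Using a net in each dyadic shell, we can round every $w\in\R^t$ with $\|w\|\le14n$ to within $\eta(1+\|w\|)$. All longer vectors get one extra symbol. The total number of symbols is at most some $M=2^{O(t)}\log n$ with $M\ge11$.

Suppose that $t\le c\log n$ for a small constant $c$, and that $n$ is large. Then $\beta_0=M^{-O(1)}\ge2/n$, so Lemma~\ref{lem:hide} applies to the instances $Y,Y'$ above and yields $X,X'$. Fix $u\in\Sph^{D-1}$, draw $\varphi$ independently, and let $h(x)$ be the rounding of $\varphi(x)-\varphi(u)$. We show that the histogram of $h$ distinguishes $X$ from $X'$.

Consider $X$; the argument for $X'$ is the same. By construction, some point $x$ has multiplicity $n/10$ in $X$. With probability at least $0.79$, three things hold: $\delta(X,Y)\le4\eps$, the map $\varphi$ succeeds on $X$, and it succeeds on the input made of $n/2$ copies each of $x$ and $u$. Assume all three.

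Let $w_1,\dots,w_n$ be the points of $\varphi(X)-\varphi(u)$. The third event shows that the copies of $x$ give vectors of norm at most $3$. The optimal cost of $(w_i)$ is at most $1$, so its optimal center is within distance $10$ of these vectors, and has norm at most $13$. Hence the average of $\|w_i\|$ is at most $14$, and the extra symbol does not occur.

A center of norm above $40$ has cost above $20$, both before and after rounding. For any other center, rounding changes the cost by at most $56\eta$. So the optimal cost of the rounded points, which is a function of the histogram, is within $0.02$ of the optimal cost of $Y$.

Thus this cost exceeds $0.58$ with probability at least $0.79$ for $X$, and with probability at most $0.21$ for $X'$. This contradicts part (ii) of Lemma~\ref{lem:hide}.
\end{proof}

\end{document}
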